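\documentclass[10pt,oneside,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,booktabs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\frg{{\mathfrak g}}
\newcommand\frh{{\mathfrak h}}
\newcommand\frz{{\mathfrak z}}
\newcommand\frd{{\mathfrak d}}
\newcommand\frk{{\mathfrak k}}
\newcommand\frl{{\mathfrak l}}
\newcommand\frq{{\mathfrak q}}
\newcommand\frs{{\mathfrak s}}
\newcommand\fru{{\mathfrak u}}
\newcommand\su{\mathfrak{su}}
\newcommand\so{\mathfrak{so}}
\newcommand\fsp{\mathfrak{sp}}
\newcommand\fsl{\mathfrak{sl}}
\newcommand\gl{\mathfrak{gl}}
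\newcommand\aff{\mathfrak{aff}}
\newcommand\hol{\mathfrak{hol}(\nabla)}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\begin{abstract}
We classify the holonomy representations of the Bismut connection on Hermitian Lie algebras with abelian complex structure. Let the Lie algebra have dimension $2n$ and center of dimension $2k$. In the unimodular balanced case, Andrada and Villacampa showed that the holonomy lies in $SU(n-k)$. We prove that for $k=0$ the groups that occur are exactly the products of groups $SU(m)$ with $m\geq3$, and that for $k\geq1$ they are exactly the connected subgroups of $SU(n-k)$ with no non-zero fixed vector in $\C^{n-k}$ and with center of dimension at most $2k$. We also give the complete lists when the metric is arbitrary, with or without unimodularity. Finally, on any given non-abelian unimodular Lie algebra, a generic balanced metric has holonomy equal to $SU(n-k)$, apart from three explicit $2$-step nilpotent families.
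\end{abstract}

\title{The Bismut holonomy groups of abelian Hermitian structures on Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Among the connections that preserve a Hermitian structure $(J,g)$ on a manifold of dimension $2n$, exactly one has a $3$-form as its torsion \cite{Bis}. This is the \emph{Bismut connection} $\nabla$. Its holonomy group lies in $U(n)$, and reductions to $SU(n)$ are of interest because of their role in the Strominger system. Since $\nabla$ has torsion, neither the de Rham theorem nor Berger's list applies to it.

For invariant structures on nilmanifolds, the reduction to $SU(n)$ takes place precisely when the metric is \emph{balanced}, that is, when the fundamental form $F$ satisfies $dF^{n-1}=0$ \cite{FPS}. The same is true on unimodular almost abelian Lie algebras \cite{FP}. Ugarte and Villacampa \cite{UV} computed the holonomy of the balanced nilmanifolds of dimension six, and found it smaller than $SU(3)$ exactly when $J$ is \emph{abelian}, meaning that $[JX,JY]=[X,Y]$. Andrada and Villacampa then treated all dimensions \cite[Theorem 3.12]{AV}: if $J$ is abelian and $g$ is balanced on a unimodular Lie algebra $\frg$ of dimension $2n$ with center of dimension $2k$, then
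\begin{equation}\label{bound}
\hol\subseteq\su(n-k).
\end{equation}
They also showed that the holonomy algebra is one-dimensional on Heisenberg algebras times abelian factors. Related $2$-step nilpotent examples come from subspaces of $\fsp(l)$ \cite{Bar,DF}, and from unitary representations of abelian Lie algebras in the recent work of Barbaro and Pediconi \cite{BP} on Bismut connections with parallel torsion and curvature.

Our aim is to replace the inclusion \eqref{bound} by a classification, and to remove the hypotheses on $\frg$ and $g$. For a subalgebra $\frh\subseteq\fru(n)$, let $k$ be the complex dimension of the subspace it annihilates, and let $c$ be the dimension of its center. Let $p$ be the number of non-zero subspaces $V\subseteq\C^n$ such that $\fru(V)$ is an ideal of $\frh$, and $p'$ the number of those with $\dim_\C V\geq2$. The main result, Theorem~\ref{main}, says that $\frh$ is the Bismut holonomy algebra of a Hermitian Lie algebra with abelian complex structure if and only if it appears in the following table.

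\begin{center}
\begin{tabular}{lll}
\toprule
class & $k=0$: standard sums of & $k\geq1$\\
\midrule
unimodular and balanced & $\su(m)$, $m\geq3$ & $\frh\subseteq\su(n)$, $c\leq2k$\\
unimodular & $\su(m),\ \fru(m)$, $m\geq3$ & $c\leq 2k+p'$\\
arbitrary & $\su(m),\ \fru(m),\ \fsp(l)$ & $c\leq2k+p$\\
\bottomrule
\end{tabular}
\end{center}

\noindent Here a \emph{standard sum} is a direct sum whose summands act by their standard representations on mutually orthogonal subspaces spanning $\C^n$.

The restrictions come from substitutes for the theorems of de Rham and Berger. The holonomy representation splits $\frg$ into commuting ideals that share the center. Each of these is either $2$-step nilpotent or contributes a full factor $\fru(m)$, $\su(m)$ or $\fsp(m/2)$. The reason is that the Jacobi identity produces elements in the first prolongation of the holonomy algebra. Prolongations are a classical tool in the holonomy theory of torsion-free connections, see \cite{MS}.

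We also decide when \eqref{bound} is optimal for a fixed pair $(\frg,J)$. By Theorem~\ref{generic}, equality holds for an open and dense set of balanced metrics, unless $\frg$ belongs to one of three $2$-step nilpotent families. In those families every balanced metric has holonomy algebra $\R$, $\so(n-k)$ or $\fsp(\frac{n-k}2)$, respectively.

Section 2 computes the holonomy algebra from the Lie bracket. Section 3 contains the structure theory and the necessity of the conditions in the table, and Section 4 deals with generic balanced metrics. In Section 5 we construct examples for every entry of the table and discuss compact quotients.

\section{Abelian complex structures and the Bismut connection}

Throughout, $\frg$ is a real Lie algebra of dimension $2n$ with an abelian complex structure $J$ and a Hermitian inner product $g$. We view $\frg$ as a complex vector space by means of $J$. The condition on $J$ means that $[JX,Y]=-[X,JY]$, or that all exact $2$-forms have type $(1,1)$, or that $\frg_{1,0}$ is an abelian subalgebra of $\frg_\C$. The center $\frz$ is $J$-invariant and the commutator ideal $\frg'$ is abelian \cite[Lemma 2.1]{ABD}; in particular $\frg$ is solvable. We write $\dim_\R\frz=2k$. For a complex subspace $V$, the elements of $\fru(V)$ are extended by zero on $V^\perp$. The complexification of a subspace of $\fru(n)$ is identified with its complex span in $\gl(n,\C)$.

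The Bismut connection is given by (see \cite{DF} and \cite[Lemma 3.2]{AV})
\begin{equation}\label{nabla}
g(\nabla_XY,Z)=-g(X,[Y,Z]),\qquad X,Y,Z\in\frg.
\end{equation}
Indeed, this formula defines operators $\nabla_X\in\fru(n)$, and its torsion is minus the cyclic sum of $g(X,[Y,Z])$. Set
\[
\frd=\{\nabla_X\mid X\in\frg\}\subseteq\fru(n).
\]
The metric identifies $\frd$ with the space $d\frg^*$ of exact $2$-forms. By \eqref{nabla}, $\nabla_X=0$ if and only if $X\perp\frg'$, and the common kernel of $\frd$ is $\frz$.

When $\frg$ is unimodular, $g$ is balanced if and only if $\sum_i[Je_i,e_i]=0$ for an orthonormal basis \cite[Lemma 2.1]{AV}. By \eqref{nabla}, this is equivalent to $\frd\subseteq\su(n)$.

\begin{proposition}\label{generated}
The holonomy algebra $\hol$ is the Lie subalgebra of $\fru(n)$ generated by $\frd$. In particular, the subspace it annihilates is $\frz$. If $G$ is the simply connected group of $\frg$ and $\Gamma\subset G$ is discrete, then the holonomy group of $\Gamma\backslash G$ is the connected subgroup of $U(n)$ with this Lie algebra.
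\end{proposition}

\begin{proof}
Let $\mathfrak a$ be the subalgebra generated by $\frd$. By \cite[Ch.~X, \S4]{KN}, $\hol$ is the smallest subspace that contains all $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and is stable under brackets with $\frd$. So it is an ideal of $\mathfrak a$, and $X\mapsto\nabla_X$ induces a surjective homomorphism $\frg\to\mathfrak a/\hol$.

We now argue as one does for flat metric connections (compare \cite[Lemma 2.2]{ABD}). The quotient is both solvable and compact, hence abelian, so the homomorphism vanishes on $\frg'$. It vanishes on $(\frg')^\perp$ as well, and therefore $\mathfrak a=\hol$.

In an invariant frame on $\Gamma\backslash G$ the connection form takes values in $\mathfrak a$. Thus parallel transport along any loop lies in the connected group of $\mathfrak a$.
\end{proof}

Consequently $\hol$ acts faithfully on $\frg/\frz\cong\frz^\perp$. We record how it depends on the metric. Fix a Hermitian metric $g_0$, with associated space $\frd$, and use it to identify $\frg/\frz$ with $\C^{n-k}$. Any Hermitian metric $g$ induces a quotient metric $g_0(P^{-1}\cdot,\cdot)$ on $\frg/\frz$, where $P$ is a positive Hermitian matrix. The metric $g$ amounts to three independent data: $P$, a metric on $\frz$, and a complex complement of $\frz$.

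\begin{lemma}\label{P}
The Bismut holonomy algebra of $g$, acting on $\frg/\frz$, is generated by $P\frd$.
\end{lemma}

\begin{proof}
Exact $2$-forms descend to $\frg/\frz$ and do not depend on the metric, and $g_0(Ax,y)=g_0(P^{-1}(PA)x,y)$. Now apply Proposition~\ref{generated}.
\end{proof}

\section{Structure of the holonomy algebra}

\subsection{Splitting modulo the center}

Choose an orthogonal decomposition
\[
\frg=\frz\oplus V_1\oplus\cdots\oplus V_r
\]
in which the $V_i$ are irreducible complex $\hol$-modules, and let $m_i=\dim_\C V_i$. Write $\nabla_{V_i}=\{\nabla_X\mid X\in V_i\}$.

\begin{lemma}\label{split}
We have $[V_i,V_j]=0$ for $i\neq j$, and $[V_i,V_i]\subseteq V_i\oplus\frz$. Hence $\frg/\frz$ is the direct sum of the ideals $\frq_i=(V_i\oplus\frz)/\frz$. Moreover $\nabla_{V_i}\subseteq\fru(V_i)$, and $\nabla_{V_i}=0$ if and only if $\frq_i$ is abelian.
\end{lemma}

\begin{proof}
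Let $i\neq j$. For $Y\in V_i$ and $Z\in V_j$ we have $g(X,[Y,Z])=-g(\nabla_XY,Z)=0$ for all $X$, so $[V_i,V_j]=0$. By the Jacobi identity, any $w\in[V_i,V_i]$ commutes with $V_j$. Then the $V_j$-component of $w$ commutes with $V_j$, and also with all the other summands. It is therefore central, and hence zero. The remaining assertions follow from \eqref{nabla}.
\end{proof}

We identify $\frq_i$ with $V_i$. It is a Hermitian Lie algebra with abelian complex structure, and for $X\in V_i$ the operator $\nabla_X$ is also that of its own Bismut connection. If $\frg$ is unimodular, so is every $\frq_i$.

\subsection{The irreducible summands}

For a complex Lie algebra $\frl\subseteq\gl(W)$, the prolongation $\frl^{(j)}$ is the space of symmetric multilinear maps $S:W^{j+1}\to W$ such that $S(x_1,\dots,x_j,\cdot)\in\frl$ for all $x_1,\dots,x_j$. We use the following theorem of Cartan and Kobayashi--Nagano \cite{KNa,GQS}; see also \cite[Table 5]{MS}.

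\begin{theorem}\label{CKN}
Let $\frl\subseteq\gl(W)$ be an irreducible complex Lie algebra with $\frl^{(1)}\neq0$.
\begin{enumerate}
\item[(a)] If $\frl^{(2)}\neq0$, then $\frl$ is $\gl(W)$, $\fsl(W)$, $\fsp(W)$ or $\fsp(W)\oplus\C I$.
\item[(b)] If $\frl^{(2)}=0$, then the graded Lie algebra $\frs=\frs_{-1}\oplus\frs_0\oplus\frs_1=W\oplus\frl\oplus\frl^{(1)}$, in which $[A,x]=Ax$ and $[S,x]=S(x,\cdot)$, is simple.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{criteria}
An irreducible $\frl\subseteq\gl(W)$ is one of the algebras in \textup{(a)} if either
\begin{enumerate}
\item it contains an operator of rank one, or
\item there is a non-zero $S\in\frl^{(1)}$ whose values do not span $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $0\neq v\otimes\theta\in\frl$, then $v\otimes\theta^{j+1}$ is a non-zero element of $\frl^{(j)}$ for every $j$. This settles the first case.

In the second case, suppose that (b) holds. The Killing form $\kappa$ of $\frs$ identifies $\frs_1$ with $W^*$, so there is $0\neq T\in\frs_1$ with $\kappa(T,[[S,x],y])=0$ for all $x,y\in W$. Thus $[T,[S,x]]=0$ for $x\in\frs_{-1}$, and the grading gives $\ad_T\ad_S=0$ on all of $\frs$. The pairs of lines satisfying this last equation form a non-empty closed invariant subvariety of $\mathbb P(\frs)\times\mathbb P(\frs)$. By Borel's fixed point theorem it contains $([e],[e])$, where $e$ is a highest root vector. But $\ad_e^2\neq0$, a contradiction.
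\end{proof}

\begin{proposition}\label{berger}
Suppose that $\frq_i$ is not abelian, and let $\frk_i$ be the ideal of $\hol$ generated by $\nabla_{V_i}$. Then $\frk_i\subseteq\fru(V_i)$ is one of $\fru(m_i)$, $\su(m_i)$, $\fsp(m_i/2)$, in its standard representation.
\end{proposition}

\begin{proof}
We drop the index $i$. Since $\hol$ preserves $V$, we have $\frk\subseteq\fru(V)$. The case $m=1$ is clear, so let $m\geq2$. Extend $g$ and $\nabla$ complex bilinearly and write $V_\C=W\oplus\overline W$, with $W=V_{1,0}$. Let $\frl\subseteq\gl(W)$ be the image of the complexified holonomy algebra. It is irreducible, and $\frk_\C$ is an ideal of $\frl$.

For $U\in\frg_\C$ and $x,y\in W$ define $S_U(x,y)=\nabla_{\nabla_Ux}\,y$. Applying \eqref{nabla} twice, we get
\begin{equation}\label{SU}
g(S_U(x,y),\bar w)=-g(\nabla_Ux,[y,\bar w])=g(U,[x,[y,\bar w]]),\qquad \bar w\in\overline W.
\end{equation}
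As $[x,y]=0$, the Jacobi identity shows that $S_U$ is symmetric. Hence $S_U\in\frl^{(1)}$, and in fact $S_U(x,\cdot)\in\frk_\C$. The vectors $\nabla_Ux$ span a non-zero invariant subspace, so they span $W$. Since $\nabla_V\neq0$, some $S_U$ is non-zero.

We claim that $\frl$ is one of the algebras in Theorem~\ref{CKN}(a). If $\frq$ is nilpotent, its center is non-zero and $J$-invariant. So there is $0\neq\bar w\in\overline W$ with $[W,\bar w]\subseteq\frz_\C$. By \eqref{SU}, the values of $S_U$ lie in the kernel of $g(\cdot,\bar w)$, and Lemma~\ref{criteria}(2) applies.

If $\frq$ is not nilpotent, the operators $\ad_X|_{\frq'}$ commute, because $\frq'$ is abelian, and they are not all nilpotent. Hence there are complex $1$-forms $\lambda,\alpha$ on $\frq$, with $\lambda\neq0$ closed and $\alpha|_{\frq'}\neq0$, such that
\[
\alpha([X,Y])=\lambda(X)\alpha(Y)\qquad\text{for } X\in\frq,\ Y\in\frq'.
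\]
The $2$-form $d\alpha+\lambda\wedge\alpha$ vanishes whenever one argument lies in $\frq'$, so it is closed. This gives $\lambda\wedge d\alpha=0$, and so $d\alpha$ has rank two. If $\alpha=g(U,\cdot)$ with $U\in V_\C$, then $\nabla_U$ has rank two on $W\oplus\overline W$. Its restrictions to $W$ and $\overline W$ are dual to each other, so it has rank one on $W$. Lemma~\ref{criteria}(1) applies, and the claim is proved.

Since $m\geq2$, a non-zero symmetric map cannot have the form $c(x)y$. So the ideal $\frk_\C$ does not consist of scalars, and it contains the simple algebra $[\frl,\frl]$.

It remains to exclude $\frk_\C=\fsp(W)\oplus\C I$ with $m\geq4$. Let $b$ be the symplectic form. For $S\in\frl^{(1)}$ there is a linear form $c$ with
\[
b(S(x,y),z)+b(y,S(x,z))=c(x)\,b(y,z).
\]
Taking the cyclic sum gives $c\wedge b=0$, so $c=0$. Applied to the maps $S_U$, this shows that $\nabla_x\in\fsp(W)$ for all $x\in W$. By conjugation $\nabla_V\subseteq\su(V)$, so $\frk_\C$ is traceless, a contradiction.
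\end{proof}

\begin{lemma}\label{unimodular}
If $\frq_i$ is unimodular and not nilpotent, then $m_i\geq3$ and $\frk_i$ is $\fru(m_i)$ or $\su(m_i)$.
\end{lemma}

\begin{proof}
We keep the previous notation. A unimodular Lie algebra of dimension two is abelian. If $m=2$, all $3$-forms on $\frq$ are closed, so $d\alpha\wedge d\beta=0$ for all $1$-forms $\alpha,\beta$. The wedge product has Lorentzian signature on real $(1,1)$-forms, whence $\dim\frq'\leq1$. Then $\ad_X$ acts on $\frq'$ by $\tr\ad_X=0$, and $\frq$ is nilpotent. Thus $m\geq3$.

Suppose that $\frk=\fsp(m/2)$. Then there is an orthogonal complex structure $K$ on $V$ that anticommutes with $J$ and commutes with $\nabla_V$. By \eqref{nabla}, $K$ is an abelian complex structure on $\frq$. It exchanges $W$ and $\overline W$. Using the bracket of $\frq_\C$, define a product on $W$ by
\[
xy=K^{-1}\big([x,Ky]_{0,1}\big).
\]
It is commutative, because $[x,Ky]=-[Kx,y]=[y,Kx]$. The multiplication operator $L_x$ is conjugate, through $K$, to the map induced by $\ad_x$ on $\frq_\C/W$. Since $W$ is abelian, the $L_x$ commute, and so the product is associative.

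We conclude by the trace argument familiar from the Lie algebras $\aff(A)$ (compare \cite{AO}). We have $\tr L_x=\tr\ad_x=0$ for all $x\in W$, and $L_x^j=L_{x^j}$. So $L_x$, and with it $\ad_x$, is nilpotent. By conjugation the same holds for $\ad_{\bar x}$. By Lie's theorem all the roots of the solvable algebra $\frq_\C$ vanish. Hence $\frq$ is nilpotent, a contradiction.
\end{proof}

\subsection{The classification}

Order the summands so that $\frq_1,\dots,\frq_s$ are the non-abelian ones.

\begin{theorem}\label{structure}
For every Hermitian Lie algebra with abelian complex structure there is a decomposition into ideals
\[
\hol=\frk_0\oplus\frk_1\oplus\cdots\oplus\frk_s,
\]
where $\frk_i\subseteq\fru(V_i)$ is $\fru(m_i)$, $\su(m_i)$ or $\fsp(m_i/2)$ for $1\leq i\leq s$, and $\frk_0$ can be generated by $2k$ elements. In particular, the center of $\frk_0$ has dimension at most $2k$.
\end{theorem}

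\begin{proof}
Let $\frk_0$ be an ideal complementary to $\frk_1\oplus\cdots\oplus\frk_s$ in the compact Lie algebra $\hol$. By Proposition~\ref{generated} and Lemma~\ref{split}, it is generated by the projections of the operators $\nabla_Z$, with $Z$ in a basis of $\frz$. These projections then span $\frk_0/[\frk_0,\frk_0]$, which is isomorphic to the center.
\end{proof}

Recall the integers $c$, $p$, $p'$ from the Introduction.

\begin{theorem}\label{main}
Let $\frh\subseteq\fru(n)$ be a Lie subalgebra, and let $k$ be the complex dimension of the subspace it annihilates. Consider Hermitian structures with abelian complex structure on Lie algebras of dimension $2n$. Up to conjugation in $U(n)$, $\frh$ is the Bismut holonomy algebra of
\begin{enumerate}
\item[(i)] a balanced such structure on a unimodular Lie algebra if and only if either $k=0$ and $\frh$ is a standard sum of algebras $\su(m)$ with $m\geq3$, or $k\geq1$, $\frh\subseteq\su(n)$ and $c\leq2k$;
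\item[(ii)] such a structure on a unimodular Lie algebra if and only if either $k=0$ and $\frh$ is a standard sum of algebras $\su(m)$ and $\fru(m)$ with $m\geq3$, or $k\geq1$ and $c\leq2k+p'$;
\item[(iii)] such a structure on some Lie algebra if and only if either $k=0$ and $\frh$ is a standard sum of algebras $\su(m)$ $(m\geq3)$, $\fru(m)$ $(m\geq1)$ and $\fsp(l)$ $(l\geq1)$, or $k\geq1$ and $c\leq2k+p$.
\end{enumerate}
In all cases the center of the Lie algebra has dimension $2k$.
\end{theorem}

\begin{proof}
We prove necessity here; sufficiency is proved in Sections 5.1 and 5.2. The last assertion is part of Proposition~\ref{generated}.

By Theorem~\ref{structure}, $c$ is at most $2k$ plus the number of indices $i\geq1$ with $\frk_i=\fru(V_i)$. This number is at most $p$. If $\frg$ is unimodular, then $m_i\geq2$ for $1\leq i\leq s$, so the number is at most $p'$. If moreover $g$ is balanced, then $\hol\subseteq\su(n)$ and the number is zero.

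If $k=0$, then $\frk_0=0$ and $\frg$ is the direct sum of the $\frq_i$. These have trivial center, so none of them is nilpotent and $s=r$. The three lists follow from Theorem~\ref{structure} and Lemma~\ref{unimodular}, since $\su(2)=\fsp(1)$.
\end{proof}

\begin{remark}
For $n=3$, part (i) gives $0$, $\fru(1)\subset\su(2)$, $\su(2)$ and $\su(3)$, in agreement with \cite{UV}. For $n=4$ it gives all the subalgebras of $\su(3)$ and one more algebra, namely $\su(4)$. Thus $\fsp(2)$, $\fru(3)$ and $\su(2)\oplus\su(2)$ never occur in this class in dimension eight, although \eqref{bound} allows them.
\end{remark}

\section{Generic balanced metrics on unimodular Lie algebras}

In this section $\frg$ is unimodular and non-abelian, $J$ admits a balanced metric, and $m=n-k$. We take a balanced metric as the reference metric $g_0$ of Lemma~\ref{P}, so that $\frd\subseteq\su(m)$. We are free to replace $g_0$ by any other balanced metric. Let
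\[
\mathcal P=\{P\in\gl(m,\C)\mid\tr(PA)=0\text{ for all }A\in\frd\}.
\]
A metric is balanced exactly when its matrix $P$ lies in the cone $\mathcal B$ of positive Hermitian elements of $\mathcal P$. This cone is a non-empty open subset of a real form of $\mathcal P$. So every non-empty Zariski open subset of $\mathcal P$ meets $\mathcal B$ in an open dense set.

Let $\frl_P$ be the complex Lie algebra generated by $P\frd$. For $P\in\mathcal B$ it is the complexified holonomy algebra. The conditions ``$\frl_P=\fsl(m,\C)$'' and ``$\frl_P$ is irreducible'' are Zariski open in $P\in\mathcal P$, the second by Burnside's theorem.

\begin{lemma}\label{irreducible}
If $\dim\frg'\geq2$, then $\frl_P$ is irreducible for some $P\in\mathcal B$.
\end{lemma}

\begin{proof}
Choose $g_0$ with the least number $r$ of irreducible summands, and suppose that $r\geq2$. Write $A_i=A|_{V_i}$. Since $\dim\frd\geq2$ and $\frd$ acts non-trivially on each summand, we may assume that the restriction of $\frd$ to $V_1\oplus V_2$ has dimension at least two.

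We may also assume that the modules $V_1$ and $V_2$ are not isomorphic. Indeed, if they are, we pass to the metric for which $P$ is $\frac32$ on $V_1$, $\frac12$ on $V_2$ and $1$ elsewhere. It is balanced, and the traces of squares distinguish the two new modules.

Consider
\[
\mathcal E=\{(X,Y)\in\Hom_\C(V_1,V_2)^2\mid YA_1=A_2X\text{ for all }A\in\frd\}.
\]
On $\mathcal E$, each of $X$ and $Y$ determines the other, because $\frd V_1$ spans $V_1$ and $\frd$ has no common kernel in $V_2$. There is $A\in\frd_\C$ with $(A_1,A_2)\neq0$ and $\det A_1=0$. If $A_2\neq0$, then $A_2X(\ker A_1)=0$ is a non-trivial condition on $X$. If $A_2=0$, then $YA_1=0$ is a non-trivial condition on $Y$. In both cases $\dim\mathcal E<m_1m_2$. So we can choose $Q\in\Hom_\C(V_1,V_2)$ that is not of the form $Y-X$ with $(X,Y)\in\mathcal E$.

For small real $t$ the matrix $P_t=I+t(Q+Q^*)$ lies in $\mathcal B$. By the minimality of $r$, the space $P_t\frd$ acts reducibly on $V_1\oplus V_2$. It therefore commutes there with a traceless operator $C_t$ of norm one. Along a sequence of non-zero $t\to0$, the $C_t$ converge to an operator commuting with $\frd$. By Schur's lemma the limit is $\diag(c_1,c_2)$, and $c_1\neq c_2$. Take the $\Hom(V_1,V_2)$-block of the identity
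\[
[C_t,(Q+Q^*)A]=-t^{-1}[C_t,A].
\]
The left side tends to $(c_2-c_1)QA_1$. The right side is $A_2X_t-X_tA_1$, with $X_t$ independent of $A$. The maps $A\mapsto A_2X-XA_1$ form a linear, hence closed, subspace. So $QA_1=A_2X-XA_1$ for some $X$ and all $A\in\frd$. Then $(X,Q+X)\in\mathcal E$, contrary to the choice of $Q$.
\end{proof}

We shall use a theorem of Kostant \cite[Theorem 1.2]{Katz}: \emph{an irreducible semisimple subalgebra of $\gl(m,\C)$ containing a conjugate of $\diag(1,0,\dots,0,-1)$ is conjugate to $\fsl(m,\C)$, $\so(m,\C)$ or $\fsp(m/2,\C)$.} Let us call these three algebras \emph{classical}.

\begin{lemma}\label{classical}
If $\dim\frg'\geq2$, then $\frl_P$ is irreducible and classical for a dense set of $P\in\mathcal B$.
\end{lemma}

\begin{proof}
By Lemma~\ref{irreducible}, $\frl_P$ is irreducible on an open dense subset of $\mathcal B$. Being traceless, it is semisimple there. There are finitely many conjugacy classes of non-classical irreducible semisimple subalgebras of $\gl(m,\C)$. The characteristic polynomials of their elements form a Zariski closed set $\Sigma$, since this set is the image of finitely many Cartan subalgebras under a finite map. By Kostant's theorem, $\Sigma$ contains no polynomial $x^{m-2}(x^2-\mu^2)$ with $\mu\neq0$.

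If none of these subalgebras occurs, we are done. Otherwise choose $g_0$ so that $\frl=\frl_I$ is one of them. Let $v$ and $\theta$ be highest weight vectors of $\C^m$ and of its dual. Decompose $\gl(m,\C)=\frl\oplus\frl^\perp$ with respect to the trace form. The operator $v\otimes\theta$ spans a weight space of $\gl(m,\C)$, so it lies in one of the two summands. By Lemma~\ref{criteria}(1), it lies in $\frl^\perp\subseteq\mathcal P$.

For $h_1,h_2$ in the connected group of $\frl$, put $v_j=h_jv$, $\theta_j=\theta\circ h_j^{-1}$ and
\[
P=v_1\otimes\theta_1+v_2\otimes\theta_2\in\mathcal P.
\]
Fix $0\neq A\in\frd$. We have $\theta_j(Av_j)=0$. So $PA$ has rank at most two and trace zero, and
\[
\tr\big((PA)^2\big)=2\,\theta_1(Av_2)\,\theta_2(Av_1).
\]
By irreducibility, each factor is a non-zero holomorphic function of $(h_1,h_2)$, so the product is non-zero somewhere. For such $P$ the characteristic polynomial of $PA$ is not in $\Sigma$. This is a Zariski open condition on $P$, so it holds on an open dense subset of $\mathcal B$. The lemma follows.
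\end{proof}

\begin{lemma}\label{full}
Suppose that $\dim\frg'\geq2$ and that no balanced metric has holonomy $\su(m)$. Then, for some balanced metric, $\frd=\so(m)$ with $m\geq3$, or $\frd=\fsp(m/2)$ with $m\geq4$.
\end{lemma}

\begin{proof}
By Lemma~\ref{classical}, $\frl_P$ is irreducible and orthogonal or symplectic for a dense set of $P\in\mathcal B$. In particular $m\geq3$. In these algebras cubes are traceless. Hence, for all $P\in\mathcal P$ and $A,B\in\frd$,
\begin{equation}\label{cubes}
\tr\big((PA)^3\big)=0,\qquad\tr\big([PA,PB]^3\big)=0.
\end{equation}
Choose $g_0$ with holonomy $\frh=\so(m)$ or $\fsp(m/2)$, and let $b$ be the invariant complex bilinear form. It suffices to show that $\frd$ is closed under brackets. Below, ranks and dimensions are complex, and $\frh(E)$ denotes the set of elements of $\frh$ with image in $E$.

We claim that
\begin{equation}\label{claim}
\frh(\im A)\subseteq\frd\qquad\text{whenever }A\in\frd\text{ has rank at least }4.
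\end{equation}
The annihilator of $\mathcal P$ under the trace form is $\frd_\C$. So differentiating the first identity in \eqref{cubes} gives $A(PA)^2\in\frd_\C$ for all $P\in\mathcal P$. This applies to every $b$-self-adjoint $P$, since these are orthogonal to $\frh$.

We have a $b$-orthogonal decomposition $\C^m=E\oplus\ker A$, with $E=\im A$. The form $a=b(A\cdot,\cdot)$ is non-degenerate on $E$, and it is symmetric or skew. As $P$ runs over the $b$-self-adjoint operators of $E$, the product $N=PA$ runs over all the $a$-skew ones.

Under the isometry group of $a$, the $a$-self-adjoint operators split into the scalars and a non-trivial irreducible module, because $\dim E\geq4$. If $N$ has eigenvalues $1,-1,0,\dots,0$, then $N^2$ has a non-zero component in both. So the squares $N^2$ span all the $a$-self-adjoint operators. Multiplication by $A$ maps these onto the $b$-skew operators of $E$, which proves \eqref{claim}.

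Suppose first that some element of $\frd$ has rank at least $4$. Such elements are then dense in $\frd$, so $\frd$ is a sum of subspaces $\frh(E)$, where $E$ is the image of one of them. Each $\frh(E)$ is spanned by elements of rank two. Let $A\in\frd$ have rank two. Among the rank two elements $B$ of $\frh(E)$, those with $\im A\cap\im B=0$ are dense, so they span $\frh(E)$. For such $B$, the operator $A+B\in\frd$ has image $\im A\oplus\im B$, and \eqref{claim} gives $[A,B]\in\frd$. Hence $\frd$ is a subalgebra.

Otherwise all non-zero elements of $\frd$ have rank two, since ranks in $\frh$ are even. Then any two of their images meet non-trivially. In the symplectic case the images are quaternionic lines, so they coincide and $m=2$, which is excluded. In the orthogonal case, two independent elements of $\frd$ span the same plane as
\[
A=E_{12}-E_{21},\qquad B=E_{13}-E_{31},
\]
in a suitable orthonormal basis of $\R^m$. Put $C=[A,B]=E_{32}-E_{23}$. Differentiating the second identity in \eqref{cubes} at $P=I$ gives $A[B,C^2]-B[A,C^2]\in\frd_\C$. Since $AC^2B=BC^2A=0$, this element equals $C^3=-C$. So $\frd$ is again a subalgebra.
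\end{proof}

\begin{theorem}\label{generic}
Let $\frg$ be a non-abelian unimodular Lie algebra of dimension $2n$, with an abelian complex structure that admits balanced metrics. Let $\dim\frz=2k$ and $m=n-k$. Exactly one of the following holds.
\begin{enumerate}
\item[(a)] The metrics with $\hol=\su(n-k)$ form an open dense subset of the space of balanced metrics.
\item[(b)] $\dim\frg'=1$, and every balanced metric has one-dimensional holonomy.
\item[(c)] For some balanced metric, $\frd=\so(m)$ with $m\geq3$, or $\frd=\fsp(m/2)$ with $m\geq4$. Every balanced metric then has holonomy algebra $\so(m)$, respectively $\fsp(m/2)$.
\end{enumerate}
In cases \textup{(b)} and \textup{(c)}, $\frg$ is $2$-step nilpotent. In particular, \textup{(a)} holds for every $\frg$ that is not $2$-step nilpotent.
\end{theorem}

\begin{proof}
If one balanced metric has holonomy $\su(m)$, then (a) holds by Zariski openness. If $\dim\frg'=1$, then $\dim\hol=1$ by Proposition~\ref{generated}, and $\frg'$ is central by unimodularity. In the remaining case Lemma~\ref{full} gives the first assertion of (c). Then $\mathcal P$ is the space of $b$-self-adjoint operators, and for $P\in\mathcal B$ the space $P\frd_\C$ is the Lie algebra of the form $b(P^{-1}\cdot,\cdot)$. This proves the second assertion of (c), and the three cases are clearly exclusive.

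It remains to see that $\nabla_{\frz^\perp}=0$ in case (c), for then $\frg/\frz$ is abelian. For $\so(m)$ this follows from Proposition~\ref{berger}, by comparing dimensions. For $\fsp(m/2)$, the symmetry of \eqref{SU} says that $\nabla_{Ax}y=\nabla_{Ay}x$ for all $A\in\fsp(W)$. Taking $A=b(v,\cdot)v$, we find that $\nabla_v$ vanishes on $\ker b(v,\cdot)$. So, as an element of $\fsp(W)\cong S^2W$, it is a multiple of $v^2$. Now $v\mapsto\nabla_v$ is linear, while $v^2$, $w^2$, $(v+w)^2$ are independent when $v,w$ are. Hence $\nabla_v=0$ for all $v\in W$.
\end{proof}

The exceptions are thus explicit. Up to an abelian factor, $\frg$ is a Heisenberg algebra, or it is $\C^m\oplus\frd^*$ with $\frd^*$ central and $[x,y](A)=g_0(Ax,y)$, where $\frd=\so(m)$ or $\fsp(m/2)$.

\section{Examples}

We describe Hermitian Lie algebras by structure equations in a unitary basis $\{\omega^j\}$ of $(1,0)$-forms. The form $\omega^i\wedge\bar\omega^j$ corresponds to a multiple of the matrix unit $E_{ji}$, so $\frd_\C$ can be read off from the equations.

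\subsection{Lie algebras with trivial center}

The holonomy algebra of an orthogonal product is the standard sum of those of the factors. So, to prove sufficiency in Theorem~\ref{main} for $k=0$, we need only realize each summand. By Theorem~\ref{structure}, an irreducible holonomy algebra with $k=0$ is $\fru(n)$, $\su(n)$ or $\fsp(n/2)$. The Lie algebras below are of the types considered in \cite{BD} and \cite[Section 5]{AV}.

\begin{example}\label{sm}
For $m\geq2$ and non-zero real numbers $\lambda_2,\dots,\lambda_m$, define $\frs_m$ by
\[
d\omega^1=0,\qquad d\omega^j=\lambda_j\,\omega^j\wedge\bar\omega^1\quad(2\leq j\leq m).
\]
Here $\frd_\C$ is spanned by the $E_{1j}$ and $E_{j1}$ with $j\geq2$, so $\hol=\su(m)$. For $m\geq3$ we can choose $\sum\lambda_j=0$. Then $\frs_m$ is unimodular and the metric is balanced. If $P=I+t(E_{12}+E_{21})$ with small $t\neq0$, then $P\frd$ is still irreducible but no longer traceless. This metric has holonomy $\fru(m)$.
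\end{example}

\begin{example}
The equation $d\omega=\omega\wedge\bar\omega$ defines $\aff(\R)$, with holonomy $\fru(1)$.

On the product of $l$ copies of $\frs_2$, the space $\frd_\C$ is spanned by the matrices $E_{jj}\otimes E_{12}$ and $E_{jj}\otimes E_{21}$. Take the metric $P\otimes I_2$, where $P=(p_{ij})$ is real, positive definite and has no zero entry. Since $PE_{ii}PE_{jj}=p_{ij}PE_{ij}$, the space $(P\otimes I_2)\frd$ generates the full associative matrix algebra, and the holonomy is irreducible. It preserves the symplectic form $P^{-1}\otimes(E_{12}-E_{21})$, so it equals $\fsp(l)$.
\end{example}

This settles the case $k=0$.

\subsection{Central extensions}

Let $k\geq1$, and let $\frh$ satisfy the condition in (i), (ii) or (iii) of Theorem~\ref{main}. Distinct subspaces $V$ for which $\fru(V)$ is an ideal of $\frh$ are invariant and mutually orthogonal. Let $V_1,\dots,V_s$ be all of them in case (iii), those of dimension at least two in case (ii), and take $s=0$ in case (i). Then
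\[
\C^n=V_0\oplus V_1\oplus\cdots\oplus V_s\oplus\C^k,\qquad\frh=\frh_0\oplus\fru(V_1)\oplus\cdots\oplus\fru(V_s),
\]
where $\frh_0\subseteq\fru(V_0)$ has center of dimension at most $2k$.

The algebra $\frh_0$ is generated by $2k$ elements $A_1,\dots,A_{2k}$. To see this, take $2k$ elements spanning its center, and add to the first two a pair of generators of $[\frh_0,\frh_0]$. Such a pair exists because this algebra is semisimple \cite{Ku}. The subalgebra generated by the $A_j$ has commutator $[\frh_0,\frh_0]$, so it is all of $\frh_0$. Regard $V_0$ as an abelian Lie algebra, and let $\alpha_j$ be the real $(1,1)$-form on it given by $A_j$.

Let $i\geq1$ and $m_i=\dim_\C V_i$. If $m_i\geq2$, make $V_i$ into a nilpotent Lie algebra by
\[
d\omega^1=0,\qquad d\omega^j=\omega^{j-1}\wedge\bar\omega^1\quad(2\leq j\leq m_i),
\]
and consider the closed form $\beta_i=\omega^{m_i}\wedge\bar\omega^1$. If $m_i=1$, take $V_i=\aff(\R)$ and $\beta_i=0$. Put $\beta=\sum\beta_i$. Let $\frg$ be the central extension of $V_0\oplus\cdots\oplus V_s$ by $\C^k$ defined, in an orthonormal basis $z^1,\dots,z^{2k}$ of real $1$-forms on $\C^k$, by
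\[
dz^1=\alpha_1+\operatorname{Re}\beta,\qquad dz^2=\alpha_2+\operatorname{Im}\beta,\qquad dz^j=\alpha_j\quad(j\geq3).
\]
For $s=0$ this is the usual construction of a $2$-step nilpotent Lie algebra from a space of skew-symmetric operators, as in \cite{Bar,DF,BP}.

All exact $2$-forms have type $(1,1)$, so the complex structure is abelian. By Proposition~\ref{generated}, $\hol\subseteq\frh$. For $i\geq1$, the restriction of $\frd_\C$ to $V_i$ contains all the $E_{1j}$ and $E_{j1}$, so $\hol$ restricts onto $\fru(V_i)$. Moreover, $\frd_\C$ contains the operator that equals $E_{11}$ on $V_i$ and vanishes on $V_i^\perp$. The ideal it generates is $\gl(V_i)$. Hence $\hol$ contains every $\fru(V_i)$, then every $A_j$, and so $\hol=\frh$.

In cases (i) and (ii), $\frg$ is nilpotent and therefore unimodular. In case (i) the metric is balanced, because $\frd\subseteq\su(n)$. This completes the proof of Theorem~\ref{main}.\qed

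\subsection{Compact quotients}

\begin{proposition}\label{compact}
Let $H\subseteq U(n)$ be a closed connected subgroup whose Lie algebra appears in Theorem~\ref{main}\textup{(i)} or \textup{(ii)}. If $k=0$, assume that $H$ has no factor $SU(4)$ or $U(4)$. Then $H$ is the full Bismut holonomy group of an invariant Hermitian structure with abelian complex structure on a compact solvmanifold of dimension $2n$. This is a nilmanifold if $k\geq1$, and the metric is balanced in case \textup{(i)}.
\end{proposition}

\begin{proof}
By Proposition~\ref{generated}, it suffices to find examples that admit lattices.

Let $k\geq1$. We first find a basis of $V_0$ in which the Hermitian form and a basis of $\frh_0$ have entries in $\Q(i)$. Choose a Chevalley basis adapted to the compact algebra $[\frh_0,\frh_0]$. In each irreducible summand of $V_0$, it generates a rational form from a unit highest weight vector, and the Hermitian form is rational on it. Since $H$ is closed, the center of $\frh_0$ is the Lie algebra of a torus. So it has a basis acting on each summand by scalars in $i\Z$, and we obtain the desired basis of $V_0$.

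Generating $\frh_0$ is an open condition on $(A_1,\dots,A_{2k})$, so the $A_j$ can be chosen rational. The nilpotent Lie algebra of Section 5.2 then has rational structure constants, and Malcev's criterion \cite{Mal} provides a lattice.

Let $k=0$. By taking products, we may assume that $H=SU(m)$ or $U(m)$, with $m=3$ or $m\geq5$. For odd $m$, use Example~\ref{sm} with $(\lambda_j)=(1,-1,\dots,1,-1)$. The group is $\C\ltimes\C^{m-1}$, where $z$ acts by $\diag(e^{\lambda_j\bar z})$, and it has a lattice of the type found by Nakamura \cite{Nak}. Namely, let $e^t+e^{-t}=3$, and let $\Lambda\subset\R^2$ be a lattice preserved by $\diag(e^t,e^{-t})$. Then we can take
\[
(t\Z+2\pi i\Z)\ltimes(\Lambda+i\Lambda)^{(m-1)/2}.
\]
For even $m\geq6$, the group of $\frs_3\times\frs_{m-3}$ has a product lattice. By Theorem~\ref{generic}, it carries a balanced metric with holonomy $SU(m)$. A nearby non-balanced metric still has irreducible holonomy, which must be $U(m)$.
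\end{proof}

\begin{remark}
The factors $SU(4)$ and $U(4)$ do occur with $k=0$ on unimodular Lie groups, by Example~\ref{sm}. We have not decided whether they occur with $k=0$ on compact quotients.
\end{remark}

\end{document}
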